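\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\VS}{\mathrm{VS}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\bla}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Sullivan and Lanford--Ruelle on non-amenable groups]{The Theorems of Sullivan and Lanford--Ruelle on Non-amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

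\begin{document}

\begin{abstract}
We ask whether the two basic theorems on continuous specifications and potentials extend beyond amenable groups. We prove that Sullivan's representation by invariant variation-summable interactions holds on a countable group if and only if the group is amenable. On $\SL_3(\Z)$ and other higher rank lattices, we show that the Lanford--Ruelle theorem fails for potentials whose cocycle converges absolutely and uniformly: their Gibbs measures and equilibrium states can be prescribed independently. On the same groups, we construct an invariant Gibbsian specification that is not a limit of invariant finite-range ones and admits no variational principle, for any notion of entropy.
\end{abstract}

\maketitle

\section{Introduction}

A Gibbs measure in the sense of Dobrushin \cite{D} and Lanford and Ruelle \cite{LR} is a random field whose conditional probabilities in finite volumes are given by a prescribed family of kernels, called a specification. On $\Z^d$, two classical theorems connect this local notion with thermodynamics. Sullivan's theorem says that every invariant, positive and continuous specification comes from an invariant interaction. The Lanford--Ruelle theorem says that equilibrium states are Gibbs measures. The first statement makes sense on every countable group, and since the introduction of sofic entropy \cite{Bo}, the second makes sense on every sofic group.

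Let $G$ be a countable group with identity $e$, let $E$ be a finite set with $|E|\ge2$, and let $G$ act on $\Omega=E^G$ by $(g\omega)_h=\omega_{g^{-1}h}$. For a function $\phi$ on $\Omega$, put $\phi_g(\omega)=\phi(g^{-1}\omega)$. We call a continuous potential $\phi:\Omega\to\R$ \emph{absolutely extensible} if the series
\begin{equation}\label{eq:ext}
\sum_{g\in G}\big|\phi_g(\xi)-\phi_g(\omega)\big|
\end{equation}
converges uniformly over all pairs $\xi,\omega$ that agree outside $\{e\}$. This is an order-independent strengthening of the extensibility condition used on $\Z$ in \cite{EFMV,MV}. Such a potential defines the cocycle $\rho^\phi(\xi,\omega)=\sum_g[\phi_g(\xi)-\phi_g(\omega)]$, and through it an invariant \emph{Gibbsian} (positive and continuous) specification $\gamma^\phi$. An \emph{equilibrium state} for $\phi$ is an invariant probability measure that maximizes $h(\mu)+\int\phi\,d\mu$, where $h$ is the entropy.

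The generality in which conditional probabilities can be represented by an interaction is one of the open problems in Ruelle's book \cite[Appendix B]{Ru}. On this problem, and on the relation between Gibbs measures and equilibrium states, the following is known.
\begin{itemize}
\item On $\Z^d$, the representation theorems are due to Sullivan \cite{Su} and Kozlov \cite{Ko}. Barbieri, G\'omez, Marcus, Meyerovitch and Taati \cite{BGMMT} showed that the interaction cannot always be both invariant and norm-summable. They formulated Sullivan's theorem in terms of invariant \emph{variation-summable} interactions, and gave a proof that extends to all amenable groups.
\item On amenable groups, Moulin Ollagnier and Pinchon \cite{MOP} gave a variational characterization of the invariant Gibbs measures of an arbitrary invariant Gibbsian specification. On $\Z$, Makhmudov and Verbitskiy \cite{MV} proved that the equilibrium states of every extensible potential are Gibbs measures.
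\item For finite-range interactions, Grigorchuk and Stepin \cite{GS} and Alpeev \cite{Al} constructed invariant Gibbs measures on residually finite and on sofic groups, respectively. Shriver \cite{Sh1} showed that minimizers of the sofic free energy are Gibbs. The converse implication fails already for the Ising model on a free group \cite{Sh2}.
\item Barbieri and Meyerovitch \cite[Theorem B]{BM} proved the Lanford--Ruelle theorem on all sofic groups, for every potential $\phi$ that satisfies the following \emph{approximation hypothesis}: there are local functions $\phi_n$ such that $\phi_n\to\phi$ uniformly, and $\rho^{\phi_n}\to\rho^\phi$ uniformly on the pairs that agree outside any given finite set.
\end{itemize}

These results leave two questions open. On which groups does Sullivan's theorem hold? And does the Lanford--Ruelle theorem hold on sofic groups for every absolutely extensible potential, as it does on $\Z$? We answer both, starting with the first.

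\begin{mainthm}\label{thm:A}
Every invariant Gibbsian specification on $E^G$ is generated by an invariant variation-summable interaction if and only if $G$ is amenable.
\end{mainthm}

The new implication is the necessity of amenability. The counterexample is explicit, and is built from monomer--dimer partition functions.

For the second question, we say that $G$ \emph{contains a higher rank lattice} if some subgroup of $G$ is isomorphic to a lattice in a locally compact second countable group that has $\SL_3(\R)$ as a closed subgroup. Examples are $\SL_n(\Z)$ and all other lattices in $\SL_n(\R)$, $n\ge3$. These examples are residually finite, and hence sofic.

\begin{mainthm}\label{thm:B}
Suppose that $G$ contains a higher rank lattice. Let $\psi$ be an absolutely extensible potential on $\Omega$, and let $\chi$ be any continuous potential. Then there is an absolutely extensible potential $\phi$ such that
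\begin{itemize}
\item[(1)] $\gamma^\phi=\gamma^\psi$;
\item[(2)] $\int\phi\,d\mu=\int\chi\,d\mu$ for every invariant probability measure $\mu$.
\end{itemize}
Thus $\phi$ has the Gibbs measures of $\psi$ and, for any notion of entropy, the equilibrium states of $\chi$. In particular, if $G$ is sofic, there is an absolutely extensible potential none of whose equilibrium states is a Gibbs measure.
\end{mainthm}

Hence the approximation hypothesis of \cite{BM} cannot be removed, even on a full shift with a unique Gibbs measure.

The idea of the proof is as follows. We construct a continuous function $F$ on $[-1,1]^G$ that has the same mean as the coordinate $x_e$ under every invariant measure, but whose cocycle is zero. An average of $x$ over a very large set has the right mean and hardly reacts to a change of one coordinate. Such averages do not converge uniformly. For the averages in Lafforgue's proof of strong property (T) \cite{La}, we show that consecutive differences can be uniformly approximated by \emph{nonlinear} functions with small $\ell^1$-Lipschitz constants. Subtracting these functions produces a uniformly convergent sequence.

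Theorem \ref{thm:B} leaves room for the hope that every specification has some other, better behaved, energy function. Our third result rules this out. We write $\G(\gamma)$ for the set of Gibbs measures of $\gamma$.

\begin{mainthm}\label{thm:C}
Suppose that $G$ contains a higher rank lattice, and let $|E|=4$. There is an absolutely extensible potential $\phi$ such that $\gamma^\phi$ has a unique Gibbs measure and the following hold.
\begin{itemize}
\item[(1)] The single-site kernels of $\gamma^\phi$ are not uniform limits of those of invariant finite-range interactions. In particular, $\gamma^\phi$ is not generated by any invariant absolutely convergent interaction.
\item[(2)] There is a function $f$ of the spin $\omega_e$ such that
\[
\int f\,d\mu_+<0<\int f\,d\mu_-\qquad\text{for all }\mu_+\in\G(\gamma^{\phi+f}),\ \mu_-\in\G(\gamma^{\phi-f}).
\]
\item[(3)] There is no functional $J\not\equiv-\infty$ on the invariant probability measures, with values in $[-\infty,\infty)$, such that for both signs some maximizer of $J(\mu)\pm\int f\,d\mu$ belongs to $\G(\gamma^{\phi\pm f})$.
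\end{itemize}
\end{mainthm}

Part (2) says that an external field coupled to $f$ moves the mean of $f$ in the wrong direction. Part (3) says that no definition of entropy and mean energy gives a variational principle for this system in an external field.

We do not know whether Theorems \ref{thm:B} and \ref{thm:C} hold on every non-amenable group. Our proof does not apply to free groups.

The rest of the text has four sections:
\begin{itemize}
\item Section \ref{sec:formalism} fixes the terminology and explains why Theorem \ref{thm:B} cannot hold on an amenable group.
\item Section \ref{sec:sphere} contains the estimates for averaging operators, including their nonlinear approximation.
\item Section \ref{sec:trivial} constructs the function $F$.
\item Section \ref{sec:proofs} completes the proofs of the three theorems.
\end{itemize}

\section{Gibbs Formalism on Countable Groups}\label{sec:formalism}

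We write $\Lambda\Subset G$ for finite subsets. We fix a letter $\la\in E$ and denote the corresponding constant configuration by $\bla$. Two configurations are \emph{asymptotic} if they agree outside a finite set. If $G$ is amenable, a \emph{F\o lner sequence} is a sequence of sets $\Lambda\Subset G$ along which, for every $S\Subset G$, the proportion of $g\in\Lambda$ with $gS\subset\Lambda$ tends to $1$.

\subsection{Specifications, cocycles, and interactions}

By a \emph{cocycle} we always mean a real function $\rho$ on asymptotic pairs that satisfies
\[
\rho(\xi,\zeta)=\rho(\xi,\omega)+\rho(\omega,\zeta),\qquad \rho(g\xi,g\omega)=\rho(\xi,\omega),
\]
and is continuous on the set of pairs that agree outside $\Lambda$, for every $\Lambda\Subset G$. Cocycles form a Banach space with the norm
\[
\|\rho\|=\sup\big\{|\rho(\xi,\omega)|:\ \xi\text{ and }\omega\text{ agree outside }\{e\}\big\}.
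\]
The formula
\begin{equation}\label{eq:spec}
\gamma_\Lambda(\xi_\Lambda|\omega_{\Lambda^c})
=\frac{\exp\rho(\xi_\Lambda\omega_{\Lambda^c},\omega)}{\sum_{\zeta_\Lambda\in E^\Lambda}\exp\rho(\zeta_\Lambda\omega_{\Lambda^c},\omega)}
\end{equation}
is a bijection between cocycles and invariant Gibbsian specifications \cite[Section 2]{BGMMT}. Under it, convergence in norm corresponds to uniform convergence of the kernels $\gamma_{\{e\}}$.

\begin{defin}
A probability measure $\mu$ on $\Omega$ belongs to $\G(\gamma)$ if, for every $\Lambda\Subset G$, the kernel $\gamma_\Lambda$ is a version of the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$.
\end{defin}

The set $\G(\gamma)$ is non-empty by compactness. Its elements need not be invariant. If $\iota:\Omega\to\Omega$ applies an involution of $E$ to the spin at one site, then \eqref{eq:spec} gives
\begin{equation}\label{eq:RN}
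\int u\circ\iota\,d\mu=\int u(\omega)\,e^{\rho(\iota\omega,\omega)}\,\mu(d\omega)
\end{equation}
for all $\mu\in\G(\gamma)$ and all bounded Borel functions $u$.

An \emph{invariant interaction} is a family $\Phi=(\Phi_V)_{\varnothing\neq V\Subset G}$ such that $\Phi_V(\omega)$ depends only on $\omega_V$ and $\Phi_{gV}(g\omega)=\Phi_V(\omega)$. It has \emph{finite range} if $\Phi_V\ne0$ for only finitely many $V\ni e$. It is \emph{absolutely convergent} if $\sum_{V\ni e}|\Phi_V(\omega)-\Phi_V(\xi)|$ converges uniformly over the pairs that agree outside $\{e\}$. In that case it generates the cocycle
\[
\rho^\Phi(\xi,\omega)=\sum_V\big[\Phi_V(\omega)-\Phi_V(\xi)\big]
\]
and the corresponding specification. By keeping finitely many $G$-orbits of sets $V$, one sees that $\rho^\Phi$ is then a norm limit of cocycles of invariant finite-range interactions.

Let $\osc_g u$ be the supremum of $|u(\xi)-u(\omega)|$ over the pairs that agree outside $\{g\}$. Following \cite{BGMMT}, we call $\Phi$ \emph{variation-summable} if
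\[
\|\Phi\|_{\VS}=\sum_{V\ni e}\osc_e\Phi_V<\infty .
\]
Such an interaction is absolutely convergent.

\subsection{Potentials and equilibrium states}

Let $\phi$ be absolutely extensible. After translating and changing one site at a time, we see that \eqref{eq:ext} converges uniformly over the pairs that agree outside any given finite set. Hence $\rho^\phi$ is a cocycle. As in \cite[Section 4]{MV}, we let $\gamma^\phi$ be the specification associated with it by \eqref{eq:spec}. The cocycle of an invariant finite-range interaction $\Phi$ is that of the local potential $-\sum_{V\ni e}\Phi_V/|V|$.

When $G$ is sofic, $h$ denotes the entropy relative to any fixed sofic approximation. Every continuous potential on $\Omega$ then has an equilibrium state; see \cite{BM}. The only other fact about $h$ that we need is that the entropy of a Bernoulli measure equals the Shannon entropy of its single-site marginal \cite{Bo}.

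On an amenable group, the cocycle determines the mean values of a potential up to a constant. For $G=\Z$ this is \cite[Lemma 5.1]{MV}. We record the general case for comparison with Theorem \ref{thm:B}.

\begin{prop}
Let $G$ be amenable and let $\phi$ be absolutely extensible. For every invariant probability measure $\mu$, along any F\o lner sequence,
\[
\int\phi\,d\mu-\phi(\bla)=\lim\frac1{|\Lambda|}\int\rho^\phi(\omega_\Lambda\bla_{\Lambda^c},\bla)\,\mu(d\omega).
\]
\end{prop}

\begin{proof}
By continuity of $\phi$, the terms of $\rho^\phi(\omega_\Lambda\bla_{\Lambda^c},\bla)$ with $g\in\Lambda$ add up to $\sum_{g\in\Lambda}[\phi_g(\omega)-\phi(\bla)]+o(|\Lambda|)$, uniformly in $\omega$. Let $t(V)$ be the supremum of the part of \eqref{eq:ext} with $g\notin V$. It is bounded and tends to $0$ as $V\uparrow G$. Changing the sites of $\Lambda$ one at a time, we bound the terms with $g\notin\Lambda$ by $\sum_{h\in\Lambda}t(h^{-1}\Lambda)=o(|\Lambda|)$.
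\end{proof}

\section{Averaging Operators}\label{sec:sphere}

In this section and the next, $C$ denotes an absolute constant whose value may change from line to line.

\subsection{Operators on the sphere}

Let $\Sph$ be the unit sphere in $\R^3$ with its uniform probability measure, written $dv$ or $|\cdot|$. For fixed $v$, the scalar product $v\cdot w$ is uniformly distributed on $[-1,1]$.

Let $0<\delta\le1/2$. A \emph{$\delta$-kernel} is a Borel function $k:[-1,1]\to\R$ that vanishes outside $[0,\delta]$ and satisfies $|k|\le300/\delta$ and $\int k(t)\,dt=0$. Given such a kernel, put
\[
Tf(v)=\int_\Sph k(v\cdot w)f(w)\,dw,\qquad
Uf(v)=\frac1\delta\int_{\{|v\cdot w|\le\delta\}}f(w)\,dw .
\]
The operator $U$ is symmetric and positivity preserving, and
\begin{equation}\label{eq:TU}
U1=1,\qquad \|Uf\|_\infty\le\delta^{-1}\|f\|_1,\qquad |Tf|\le300\,U|f|,\qquad \int_\Sph Tf(v)\,dv=0 .
\end{equation}
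Part (i) of the next lemma is Lafforgue's estimate \cite{La}; see also \cite{dlS}.

\begin{lemma}\label{lem:linear}
\begin{itemize}
\item[(i)] $\|Tf\|_2\le C\delta^{1/2}\|f\|_2$ for all $f\in L^2(\Sph)$.
\item[(ii)] $\|Ub\|_2^2\le16\,\|b\|_1^{3/2}$ for every Borel function $b:\Sph\to[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $P_n$ be the Legendre polynomials. By the Funk--Hecke formula, $T$ acts on spherical harmonics of degree $n$ by the scalar
\[
\frac12\int k(t)P_n(t)\,dt=\frac12\int_0^\delta k(t)\big(P_n(t)-P_n(0)\big)\,dt .
\]
For $n\ge1$ and $|t|\le1/2$ one has $|P_n(t)|\le Cn^{-1/2}$ by \cite[Theorem 7.3.3]{Sz}. The identity $(1-t^2)P_n'=n(P_{n-1}-tP_n)$ then gives $|P_n'(t)|\le Cn^{1/2}$. Hence
\[
|P_n(t)-P_n(0)|\le C\min(n^{-1/2},|t|n^{1/2})\le C|t|^{1/2},
\]
and (i) follows.

(ii) Let $\vartheta$ be the angle between $v$ and $v'$. We claim that the kernel of $U^2$ satisfies
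\begin{equation}\label{eq:U2}
\delta^{-2}\,\big|\{w:\ |v\cdot w|\le\delta,\ |v'\cdot w|\le\delta\}\big|\le\frac8{\sin\vartheta}.
\end{equation}
The left side is at most $1/\delta$, so we may assume $\sin\vartheta>8\delta$. Project $w$ to the plane spanned by $v$ and $v'$. The two conditions confine the projection to a parallelogram of area $4\delta^2/\sin\vartheta$ inside the disc $|z|\le2\delta/\sin\vartheta<1/4$. On this disc, the projection has density $(2\pi)^{-1}(1-|z|^2)^{-1/2}<1/4$. This proves \eqref{eq:U2}.

For fixed $v$ we have $|\{v':\sin\vartheta\le s\}|\le s^2$. Therefore
\[
U^2b(v)\le8\int_0^\infty\min\big(\|b\|_1,t^{-2}\big)\,dt=16\,\|b\|_1^{1/2}.
\]
Multiplying by $b(v)$ and integrating gives (ii).
\end{proof}

The norm of $T$ on $L^1$ need not be small. The next lemma is the main estimate of the paper. It shows that on bounded functions, $T$ is nevertheless uniformly close to a nonlinear map with small Lipschitz constant in $L^1$.

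Put $\eps=\delta^{1/16}$. Fix smooth functions $\theta:\R\to[0,1]$ and $\tau:\R\to\R$, depending only on $\delta$, such that
\begin{gather*}
\theta=0\text{ on }[-\eps,\eps],\qquad \theta=1\text{ outside }(-2\eps,2\eps),\qquad |\theta'|\le2/\eps,\\
\tau=0\text{ on }[-3\eps,3\eps],\qquad |\tau(t)-t|\le4\eps,\qquad |\tau'|\le1 .
\end{gather*}
For a Borel function $f:\Sph\to[-1,1]$, define successively
\begin{equation}\label{eq:Psi}
b=\theta(Tf),\qquad c=\theta(Ub),\qquad z=T\big((1-c)f\big),\qquad \Psi f=\tau(z).
\end{equation}
Thus $b$ marks the points where $Tf$ is large, and $c$ marks the points that influence many of them. The latter points are discarded before $T$ is applied again.

\begin{lemma}\label{lem:nonlinear}
There is an absolute constant $\delta_0>0$ such that, for $\delta\le\delta_0$, every $\delta$-kernel and all Borel functions $f,f':\Sph\to[-1,1]$,
\begin{itemize}
\item[(i)] $\|\Psi f-Tf\|_\infty\le5\eps$;
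\item[(ii)] $\|\Psi f-\Psi f'\|_1\le C\eps\,\|f-f'\|_1$;
\item[(iii)] $\|\Psi f-\Psi f'\|_\infty\le C\delta^{-1}\|f-f'\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W=\{Ub>\eps\}$. Since $\delta=\eps^{16}$, Chebyshev's inequality and Lemma \ref{lem:linear} give
\[
\|b\|_1\le\eps^{-2}\|Tf\|_2^2\le C\eps^{14},\qquad |W|\le\eps^{-2}\|Ub\|_2^2\le C\eps^{19}.
\]
By \eqref{eq:TU}, it follows that
\begin{equation}\label{eq:UW}
\|U1_W\|_\infty\le C\eps^3 .
\end{equation}
As $0\le c\le1_W$, we get $|z-Tf|\le300\,U1_W\le\eps$ if $\delta_0$ is small enough. This proves (i). It also shows that $|z|>3\eps$ implies $|Tf|>2\eps$, and hence $b=1$. Moreover, $c=1$ wherever $Ub\ge2\eps$. So we have the pointwise bounds
\begin{equation}\label{eq:pointwise}
|\tau'(z)|\le b,\qquad (1-c)\,Ub\le2\eps .
\end{equation}

Now let $f$ move with constant velocity $\dot f$ along a segment of functions with values in $[-1,1]$, and denote derivatives along the segment by dots. All kernels are bounded, so we may differentiate under the integrals. We have $|\dot b|\le C\eps^{-1}U|\dot f|$, and $\theta'(Ub)$ vanishes outside $W$. Hence $|\dot c|\le C\eps^{-2}1_W\,U^2|\dot f|$. By the symmetry of $U$ and \eqref{eq:UW},
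\begin{equation}\label{eq:cdot}
\|\dot c\|_1\le C\eps^{-2}\int_\Sph(U^21_W)\,|\dot f|\le C\eps\,\|\dot f\|_1 .
\end{equation}
The derivative of $\Psi f$ is $\tau'(z)\dot z$, where $\dot z=T\big((1-c)\dot f-\dot cf\big)$. By \eqref{eq:pointwise},
\[
|\tau'(z)\dot z|\le300\,b\;U\big((1-c)|\dot f|+|\dot c|\big).
\]
By \eqref{eq:TU} and \eqref{eq:cdot}, the right side is at most $C\delta^{-1}\|\dot f\|_1$ everywhere. Its integral is
\[
300\int_\Sph(Ub)\big((1-c)|\dot f|+|\dot c|\big)\le600\,\eps\|\dot f\|_1+300\,\|\dot c\|_1\le C\eps\,\|\dot f\|_1 .
\]
Integrating along the segment from $f$ to $f'$ gives (ii) and (iii).
\end{proof}

\subsection{Operators on the group}

We now use Lafforgue's zig-zag path in the Weyl chamber \cite{La}. As in the work of Lafforgue and de la Salle \cite{LdlS}, what matters is that each step is an average over products of two matrices, each depending on one point of the sphere.

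Let $K=\mathrm{SO}(3)$. For $\alpha,\beta\in\R$, let $\nu_{\alpha,\beta}$ be the law of
\[
R\,\mathrm{diag}(e^{\alpha},e^{\beta-\alpha},e^{-\beta})\,R'\in\SL_3(\R),
\]
where $R,R'$ are independent and Haar distributed in $K$. For positive integers $i,j$, put
\[
m_{i,j}=\int_j^{j+1}\!\!\int_i^{i+1}\nu_{\alpha,\beta}\,d\alpha\,d\beta .
\]
For $v\in\Sph$, let $D_v^\beta\in\SL_3(\R)$ be the symmetric matrix that multiplies $v$ by $e^\beta$ and the plane $v^\perp$ by $e^{-\beta/2}$.

\begin{lemma}\label{lem:zigzag}
Let $j\ge3$, $i\in\{j-1,j\}$ and $\delta=e^{2-j}$. There is a jointly Borel family of $\delta$-kernels $k_\beta$, $\beta\in[j,j+1]$, such that for every bounded Borel right $K$-invariant function $u$ on $\SL_3(\R)$,
\begin{align*}
\int u\,d(m_{i+1,j}-m_{i,j})&=\int_j^{j+1}\!\!\iint k_\beta(v\cdot w)\,u(D_v^{\beta}D_w^{\beta})\,dv\,dw\,d\beta,\\
\int u\,d(m_{j,i+1}-m_{j,i})&=\int_j^{j+1}\!\!\iint k_\beta(v\cdot w)\,u(D_v^{-\beta}D_w^{-\beta})\,dv\,dw\,d\beta .
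\end{align*}
\end{lemma}

\begin{proof}
Fix $\beta\in[j,j+1]$ and put $r=3\beta/2$. The product $D_v^\beta D_w^\beta$ multiplies the normal to the plane of $v$ and $w$ by $e^{-\beta}$. On this plane, it is $e^{\beta/2}$ times a matrix of determinant $1$ whose squared Hilbert--Schmidt norm is $2+4(v\cdot w)^2\sinh^2r$. Its singular values are therefore
\[
e^{\beta/2+t},\quad e^{\beta/2-t},\quad e^{-\beta},\qquad\text{where }\ \sinh t=|v\cdot w|\sinh r .
\]
Rotating $v$ and $w$ by the same $R\in K$ conjugates the product by $R$. Since $u$ is right $K$-invariant, the conditional mean of $u(D_v^\beta D_w^\beta)$ given $v\cdot w$ equals $\int u\,d\nu_{\beta/2+t,\beta}$.

Put $t_0=i-\beta/2$. Then $t_0\ge0$ and $j\le r-t_0\le j+3$. For $l=0,1$, let $p_l$ be the density of $\sinh t/\sinh r$ when $t$ is uniform on $[t_0+l,t_0+l+1]$. For $t_0\le t\le t_0+2$ we have
\[
0\le\frac{\sinh t}{\sinh r}\le e^{t-r}\le\delta,\qquad \frac{\sinh r}{\cosh t}\le e^{r-t}\le\frac{e^5}{\delta}.
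\]
So $p_l$ is supported in $[0,\delta]$ and bounded by $e^5/\delta$. As $2e^5<300$, the function $k_\beta=2(p_1-p_0)$ is a $\delta$-kernel. Under the probability measure $2p_l(v\cdot w)\,dv\,dw$, the variable $\beta/2+t$ is uniform on $[i+l,i+l+1]$. This proves the first identity.

The second identity follows by applying the automorphism $A\mapsto(A^{\mathsf T})^{-1}$. It fixes $K$, maps $D_v^\beta$ to $D_v^{-\beta}$, and maps $\nu_{\alpha,\beta}$ to $\nu_{\beta,\alpha}$.
\end{proof}

\section{Potentials with Trivial Cocycle}\label{sec:trivial}

Throughout this section, $G$ contains a lattice $\Gamma$ of a locally compact second countable group $L$, and $\SL_3(\R)$ is a closed subgroup of $L$. We work on $X=[-1,1]^G$, with the same shift action and the same notation $F_g(x)=F(g^{-1}x)$ as on $\Omega$.

Since $L$ has a lattice, its Haar measure $\lambda$ is invariant on both sides. Choose a Borel set $Y$ with $L=\bigsqcup_{g\in\Gamma}gY$, and normalize $\lambda$ so that $\lambda(Y)=1$. We abbreviate $\lambda(da)$ to $da$. For $x\in\ell^\infty(G)$, define a right $K$-invariant function on $L$ by
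\[
\hat x(a)=\sum_{g\in\Gamma}x_g\int_K1_{gY}(aR)\,dR .
\]
Each value $\hat x(a)$ is a convex combination of coordinates of $x$, and
\begin{equation}\label{eq:hat}
\widehat{g^{-1}x}(a)=\hat x(ga)\quad(g\in\Gamma),\qquad \int_L|\hat x(a)|\,da\le\sum_{g\in\Gamma}|x_g| .
\end{equation}
Our linear averages are
\[
\ell_n(x)=\int_Y\int\hat x(aA)\,m_{n,n}(dA)\,da=\sum_{g\in\Gamma}\kappa_n(g)x_g,\qquad
\kappa_n(g)=\int\lambda(YA\cap gY)\,m_{n,n}(dA).
\]
Each $\kappa_n$ is a probability vector. The function $A\mapsto\lambda(YA\cap gY)$ is a matrix coefficient of the regular representation of $L$, so it vanishes at infinity. The measure $m_{n,n}$ is carried by matrices of norm at least $e^n$. Hence $\kappa_n(g)\to0$ for every $g$, and by dominated convergence
\begin{equation}\label{eq:escape}
\ell_n(x)-\ell_n(x')\longrightarrow0\qquad\text{whenever }x-x'\in\ell^1(G).
\end{equation}

\begin{lemma}\label{lem:q}
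For every sufficiently large $n$, there are a continuous function $q_n:X\to\R$ and a non-negative $b_n\in\ell^1(G)$ with the following properties.
\begin{itemize}
\item[(i)] $\|\ell_{n+1}-\ell_n+q_n\|_\infty\le Ce^{-n/16}$.
\item[(ii)] $|q_n(x)-q_n(x')|\le\sum_hb_n(h)|x_h-x'_h|$ for all $x,x'\in X$.
\item[(iii)] If $x-x'\in\ell^1(G)$, then
\[
\sum_{g\in G}|q_n(g^{-1}x)-q_n(g^{-1}x')|\le Ce^{-n/16}\|x-x'\|_1,
\]
and the same sum without absolute values is zero.
\item[(iv)] $\int q_n\,d\mu=0$ for every invariant probability measure $\mu$ on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Write
\[
m_{n+1,n+1}-m_{n,n}=(m_{n+1,n}-m_{n,n})+(m_{n+1,n+1}-m_{n+1,n}).
\]
The first identity of Lemma \ref{lem:zigzag}, with $i=j=n$, applies to the first difference. The second identity, with $i=n$ and $j=n+1$, applies to the second. Fix one of the two differences and a value $\beta\in[j,j+1]$. Let $D_v$ stand for $D_v^\beta$ or $D_v^{-\beta}$ accordingly, and let $T$ and $\Psi$ be the maps associated with $k_\beta$. For large $n$, Lemma \ref{lem:nonlinear} applies, with $\eps\le Ce^{-n/16}$.

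For $x\in X$ and $a\in L$, let $f_{x,a}(w)=\hat x(aD_w)$, and define
\[
\Theta(x;a,v)=(\Psi f_{x,a})(v),\qquad
q(x)=\int_Y\int_\Sph\big[\Theta(x;a,v)-\Theta(x;aD_v,v)\big]\,dv\,da .
\]
By \eqref{eq:Psi}, the function $\Theta$ is bounded and jointly Borel in $x,a,v$ and $\beta$. We obtain $q_n$ by integrating $q$ over $\beta$ and adding the results for the two differences.

(i) By Lemma \ref{lem:nonlinear}(i), replacing $\Psi$ by $T$ changes $q(x)$ by at most $10\eps$. After this replacement, the first term vanishes by \eqref{eq:TU}, and what remains is
\[
-\int_Y\iint k_\beta(v\cdot w)\,\hat x(aD_vD_w)\,dv\,dw\,da .
\]
Integrate over $\beta$, add the two differences, and apply Lemma \ref{lem:zigzag} to $u(A)=\hat x(aA)$. The result is $\ell_n(x)-\ell_{n+1}(x)$.

For the other claims, it suffices to treat $q$, with bounds that are uniform in $\beta$.

(ii) By Lemma \ref{lem:nonlinear}(iii),
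\[
|\Theta(x;a,v)-\Theta(x';a,v)|\le C\delta^{-1}\int_\Sph\widehat{|x-x'|}(aD_w)\,dw .
\]
The right side is a linear combination of the numbers $|x_h-x'_h|$ with non-negative coefficients of total mass $C\delta^{-1}$. Integration gives (ii), which implies that $q_n$ is continuous.

(iii) Put $\Delta(a,v)=\Theta(x;a,v)-\Theta(x';a,v)$. By Lemma \ref{lem:nonlinear}(ii), the right invariance of $\lambda$, and \eqref{eq:hat},
\[
\int_L\int_\Sph|\Delta(a,v)|\,dv\,da\le C\eps\int_L\int_\Sph|\hat x-\hat x'|(aD_w)\,dw\,da\le C\eps\sum_{h\in\Gamma}|x_h-x'_h| .
\]
For $g\in\Gamma$ we have $\Theta(g^{-1}x;a,v)=\Theta(x;ga,v)$, and therefore
\[
q(g^{-1}x)-q(g^{-1}x')=\int_{gY}\int_\Sph\big[\Delta(a,v)-\Delta(aD_v,v)\big]\,dv\,da .
\]
The sets $gY$ partition $L$, and $(a,v)\mapsto(aD_v,v)$ preserves the measure on $L\times\Sph$. So the sum of these differences over $g\in\Gamma$ is zero, and the sum of their absolute values is at most $2C\eps\sum_{h\in\Gamma}|x_h-x'_h|$. Apply this to $s^{-1}x$ and $s^{-1}x'$, where $s$ runs through representatives of the cosets $s\Gamma$ in $G$, and add.

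(iv) For fixed $v$, the function $a\mapsto\int\Theta(x;a,v)\,\mu(dx)$ is bounded and left $\Gamma$-invariant. Its integrals over the two fundamental domains $Y$ and $YD_v$ are equal. Hence $\int q\,d\mu=0$.
\end{proof}

\begin{thm}\label{thm:F}
For every $\eta>0$, there are a continuous function $F:X\to\R$ and a probability vector $\kappa$ on $G$ with the following properties.
\begin{itemize}
\item[(1)] $|F(x)-\sum_g\kappa(g)x_g|\le\eta$ for all $x\in X$.
\item[(2)] $\int F\,d\mu=\int x_e\,d\mu$ for every invariant probability measure $\mu$ on $X$.
\item[(3)] If $x-x'\in\ell^1(G)$, then
\[
\sum_{g\in G}|F_g(x)-F_g(x')|\le\eta\,\|x-x'\|_1,\qquad \sum_{g\in G}\big[F_g(x)-F_g(x')\big]=0 .
\]
\item[(4)] For every non-negative $u\in\ell^1(G)$, the first series in \textup{(3)} converges uniformly over the pairs with $|x-x'|\le u$.
\end{itemize}
\end{thm}

\begin{proof}
Choose $N$ so large that Lemma \ref{lem:q} applies for $n\ge N$ and $\sum_{n\ge N}Ce^{-n/16}\le\eta$. Put $\kappa=\kappa_N$ and
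\[
F=\ell_N+\sum_{n\ge N}(\ell_{n+1}-\ell_n+q_n)=\lim_{M\to\infty}\Big(\ell_M+\sum_{n=N}^{M-1}q_n\Big).
\]
By Lemma \ref{lem:q}(i), the convergence is uniform and (1) holds. By Lemma \ref{lem:q}(iv), every function under the limit has mean $\int x_e\,d\mu$, which gives (2).

If $x-x'\in\ell^1(G)$, the linear terms disappear in the limit by \eqref{eq:escape}. So for every $g$,
\[
F_g(x)-F_g(x')=\sum_{n\ge N}\big[q_n(g^{-1}x)-q_n(g^{-1}x')\big].
\]
By Lemma \ref{lem:q}(iii), the double series over $g$ and $n$ converges absolutely, and (3) follows.

Finally, let $|x-x'|\le u$, $\Lambda\Subset G$ and $M>N$. By Lemma \ref{lem:q}(ii) and (iii),
\[
\sum_{g\notin\Lambda}|F_g(x)-F_g(x')|\le\sum_{n=N}^{M-1}\sum_{g\notin\Lambda}\sum_hb_n(h)\,u(gh)+\|u\|_1\sum_{n\ge M}Ce^{-n/16}.
\]
The right side does not depend on $x$ and $x'$. It becomes arbitrarily small if we first take $M$ large and then $\Lambda$ large. This proves (4).
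\end{proof}

\begin{remark}
Suppose that $G=\Gamma$ is a cocompact lattice in $L=\SL_3(\R)$, and take $Y$ bounded. Then $\ell_n$ and $q_n$ depend only on coordinates of word length $O(n)$, by the \v{S}varc--Milnor lemma. Hence the variations of $F$ decay exponentially in the word metric. The same then holds for the potential of Theorem \ref{thm:C} constructed below.
\end{remark}

\section{Proofs}\label{sec:proofs}

Theorem \ref{thm:A} rests on two lemmas. Fix a letter $\mathtt b\neq\la$. For $V\Subset G$, let $\omega^V$ be the configuration equal to $\mathtt b$ on $V$ and to $\la$ elsewhere. For a cocycle $\rho$ and $s\neq e$, consider the pair energy
\[
\Pi_s(\rho)=\rho(\omega^{\{e,s\}},\omega^{\{s\}})-\rho(\omega^{\{e\}},\bla).
\]
The first lemma produces cocycles of moderate norm with many large pair energies. It uses the Heilmann--Lieb recursion \cite{HL} and the decay of correlations for matchings; compare \cite{BGKNT}.

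\begin{lemma}\label{lem:matching}
For every finite symmetric set $S\subset G\setminus\{e\}$, there is a cocycle $\rho_S$ with $\|\rho_S\|\le\log(1+|S|)$ and $\Pi_s(\rho_S)=1_S(s)\log2$ for all $s\ne e$.
\end{lemma}

\begin{proof}
Let $d=|S|$, and consider the graph on $G$ in which $g$ is joined to $gs$ for $s\in S$. For $V\Subset G$, let $Z(V)$ be the number of matchings in the subgraph induced by $V$, including the empty matching. For $g\in V$, put $p(g,V)=Z(V\setminus\{g\})/Z(V)$. Sorting the matchings by the partner of $g$ gives
\[
\frac1{p(g,V)}=1+\sum_{h\in V\cap gS}p(h,V\setminus\{g\}).
\]
In particular, $-\log(1+d)\le\log p(g,V)\le0$. In at most $d$ non-positive variables, the function $\log(1+\sum_he^{t_h})$ is Lipschitz for the maximum norm, with constant $d/(1+d)$. By induction on $n$, if $V$ and $V'$ both contain $g$ and agree on the ball of radius $n$ around $g$, then
\begin{equation}\label{eq:decay}
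|\log p(g,V)-\log p(g,V')|\le\Big(\frac d{1+d}\Big)^n\log(1+d).
\end{equation}

For $\xi$ and $\omega$ asymptotic to $\bla$, define
\[
\rho_S(\xi,\omega)=\log Z(\{g:\xi_g\ne\la\})-\log Z(\{g:\omega_g\ne\la\}).
\]
By \eqref{eq:decay}, applied one site at a time, $\rho_S$ is uniformly continuous on those pairs that agree outside a given finite set. Configurations asymptotic to $\bla$ are dense in $\Omega$, so $\rho_S$ extends to a cocycle of norm at most $\log(1+d)$. Finally, $\Pi_s(\rho_S)=\log Z(\{e,s\})=1_S(s)\log2$.
\end{proof}

The second lemma bounds the pair energies of a variation-summable interaction. For a probability vector $\kappa$ on $G$, let $r(\kappa)$ be the norm of convolution by $\kappa$ on $\ell^2(G)$.

\begin{lemma}\label{lem:spectral}
If $\Phi$ is an invariant variation-summable interaction, then
\[
\sum_{s\ne e}\kappa(s)\,|\Pi_s(\rho^\Phi)|\le2\,r(\kappa)\,\|\Phi\|_{\VS}.
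\]
\end{lemma}

\begin{proof}
Let $\pi$ be the permutation representation of $G$ on the $\ell^2$-space of the non-empty finite subsets of $G$. All stabilizers are finite, so $\pi$ is contained in a multiple of the regular representation. Hence $\|\pi(\kappa)\|\le r(\kappa)$.

The vector $\zeta(V)=(\osc_e\Phi_V)^{1/2}$ satisfies $\|\zeta\|_2^2=\|\Phi\|_{\VS}$, and by invariance $(\pi(s)\zeta)(V)=(\osc_s\Phi_V)^{1/2}$. The contribution of $\Phi_V$ to $\Pi_s(\rho^\Phi)$ is a second difference in the sites $e$ and $s$. Therefore
\[
|\Pi_s(\rho^\Phi)|\le2\sum_V\min(\osc_e\Phi_V,\osc_s\Phi_V)\le2\,\langle\pi(s)\zeta,\zeta\rangle .
\]
Summing against $\kappa$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that $G$ is not amenable. By Kesten's theorem \cite{Ke}, there is a finitely supported symmetric probability vector $\kappa$ with $r=r(\kappa)<1$. Let $S_n$ be the support of $\kappa^{*n}$ with $e$ removed. Since $\log(1+|S_n|)=O(n)$, the series
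\[
\rho=\sum_{n\ge1}n^{-3}\rho_{S_n}
\]
converges in norm. By Lemma \ref{lem:matching}, $\Pi_s(\rho)\ge n^{-3}\log2$ for $s\in S_n$. Also $\kappa^{*n}(e)\le r^n$. If $\rho=\rho^\Phi$ for an invariant variation-summable $\Phi$, then Lemma \ref{lem:spectral}, applied to $\kappa^{*n}$, gives
\[
(1-r^n)\,n^{-3}\log2\le2\,r^n\|\Phi\|_{\VS}\qquad\text{for all }n .
\]
This is impossible, so the specification of $\rho$ has no such representation.

For completeness, we recall the argument of \cite{Su,BGMMT} for amenable $G$. Let $\rho\neq0$ be a cocycle. For non-empty $\Lambda\Subset G$, define an invariant interaction by
\[
\Phi_V(\omega)=-\frac{|\{g:g\Lambda=V\}|}{|\Lambda|}\,\rho(\omega_V\bla_{V^c},\bla).
\]
Exactly $|\Lambda|$ elements $g$ satisfy $e\in g\Lambda$, so $\|\Phi\|_{\VS}\le\|\rho\|$. If $\xi$ and $\omega$ agree outside $\{e\}$, then $\rho^\Phi(\xi,\omega)$ is the average of $\rho(\xi_V\bla_{V^c},\omega_V\bla_{V^c})$ over $V=g^{-1}\Lambda$, $g\in\Lambda$. By uniform continuity, $\|\rho-\rho^\Phi\|\le\|\rho\|/2$ if $\Lambda$ is far enough along a F\o lner sequence. Repeating the construction with the successive remainders, we get interactions $\Phi^n$ with $\|\Phi^n\|_{\VS}\le2^{-n}\|\rho\|$ and $\rho=\sum_{n\ge0}\rho^{\Phi^n}$. Since $\Phi^n_V(\bla)=0$, we have $\|\Phi_V^n\|_\infty\le|V|\,\|\Phi^n\|_{\VS}$. So $\sum_n\Phi^n$ is a well defined invariant variation-summable interaction, and it generates $\rho$.
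\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Local functions are dense in $C(\Omega)$. So we can write $\chi-\psi=\sum_nc_nu_n$, where $c_n\ge0$, $\sum_nc_n<\infty$, and $u_n:\Omega\to[-1,1]$ depends only on the coordinates in a non-empty set $V_n\Subset G$. Define continuous equivariant maps $\pi_n:\Omega\to X$ by $\pi_n(\omega)_g=u_n(g^{-1}\omega)$. Let $F^{(n)}$ be given by Theorem \ref{thm:F} with $\eta=1/|V_n|$, and put
\[
\phi=\psi+\sum_nc_n\,F^{(n)}\circ\pi_n .
\]
Since $|F^{(n)}|\le2$, the series converges uniformly.

If $\xi$ and $\omega$ agree outside $\{e\}$, then $|\pi_n(\xi)-\pi_n(\omega)|\le2\cdot1_{V_n^{-1}}$. By Theorem \ref{thm:F}(3) and (4), the potential $F^{(n)}\circ\pi_n$ is absolutely extensible, its series \eqref{eq:ext} is bounded by $2$, and its cocycle is zero. As $\sum_nc_n<\infty$, it follows that $\phi$ is absolutely extensible and $\rho^\phi=\rho^\psi$. By Theorem \ref{thm:F}(2), every invariant probability measure $\mu$ satisfies
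\[
\int\phi\,d\mu=\int\psi\,d\mu+\sum_nc_n\int u_n\,d\mu=\int\chi\,d\mu .
\]

For the last assertion, take $\psi=0$ and $\chi=1_{\{\omega_e=\la\}}$. The only Gibbs measure for $\gamma^\phi$ is the uniform Bernoulli measure. On Bernoulli measures, $h(\mu)+\int\phi\,d\mu$ is the Shannon entropy of the single-site marginal plus the probability of $\la$. Among such measures, this is maximal only when $\la$ has probability $\exp(1)/(\exp(1)+|E|-1)\neq1/|E|$. Hence the Gibbs measure is not an equilibrium state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $E=\{-1,1\}^2$, and write $\omega=(x,y)$ with $x,y\in\{-1,1\}^G$. Take $F$ and $\kappa$ from Theorem \ref{thm:F} with $\eta=10^{-3}$, and define
\[
\phi(x,y)=-10\,y_eF(x)-\log\big(2\cosh(10F(x))\big).
\]
As a function of the number $F(x)$, this is Lipschitz with constant $20$. The spin $y_g$ enters only the term $\phi_g$. By Theorem \ref{thm:F}(3) and (4), $\phi$ is absolutely extensible, and
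\begin{align}
\sum_h|\phi_h(x',y)-\phi_h(x,y)|&\le0.04&&\text{if $x'$ and $x$ differ at one site,}\label{eq:xflip}\\
\rho^\phi\big((x,y'),(x,y)\big)&=-10\,(y'_g-y_g)F_g(x)&&\text{if $y'$ and $y$ differ only at $g$.}\label{eq:yflip}
\end{align}
Thus the $x$-spins act strongly on the $y$-spins, and feel almost no reaction.

\medskip\noindent
\emph{Uniqueness.} For fixed $x$, the numbers $p_g(y_g|x)=\exp\phi_g(x,y)$ form a probability vector in $y_g$. Let $\mu\in\G(\gamma^\phi)$. By \eqref{eq:spec}, the conditional law of $y_\Lambda$ given $x$ and $y_{\Lambda^c}$ is $\prod_{g\in\Lambda}p_g(y_g|x)$. So the conditional law of $y$ given $x$ is the product measure $Q_x=\bigotimes_gp_g(\cdot|x)$. If $x'$ is obtained from $x$ by flipping one spin, then
\[
\exp\rho^\phi\big((x',y),(x,y)\big)=\prod_g\frac{p_g(y_g|x')}{p_g(y_g|x)} .
\]
The product converges uniformly, and each finite partial product has $Q_x$-mean $1$. Hence the whole product has $Q_x$-mean $1$. By \eqref{eq:RN}, the law of $x$ is invariant under every single spin flip, so it is the uniform Bernoulli measure. This determines $\mu$.

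\medskip\noindent
\emph{Part (1).} For a cocycle $\rho$, let $\partial_1\rho(\omega)=\frac12\rho(\omega^+,\omega^-)$, where $\omega^\pm$ is obtained from $\omega$ by setting $x_e=\pm1$. Define $\partial_2\rho$ in the same way with $y_e$. For $(s,t)\in[-1,1]^2$, let $\mu_{s,t}$ be the measure under which all spins $x_g$ and $y_g$ are independent, with means $s$ and $t$, respectively. Put
\[
I(\rho)=\oint\Big(\int\partial_1\rho\,d\mu_{s,t}\Big)\,ds+\Big(\int\partial_2\rho\,d\mu_{s,t}\Big)\,dt,
\]
where the contour is the positively oriented boundary of the square. The functional $I$ is linear, and $|I(\rho)|\le4\|\rho\|$.

Let $\psi$ be a local potential. By the product rule and the invariance of $\mu_{s,t}$, the integrand of $I(\rho^\psi)$ is the differential of the polynomial $(s,t)\mapsto\int\psi\,d\mu_{s,t}$. Hence $I(\rho^\psi)=0$. On the other hand, $|\partial_1\rho^\phi|\le0.02$ by \eqref{eq:xflip}, and $\int\partial_2\rho^\phi\,d\mu_{s,t}=-10s$ by \eqref{eq:yflip} and Theorem \ref{thm:F}(2). So $|I(\rho^\phi)|\ge40-0.08$, and
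\[
\|\rho^\phi-\rho^\psi\|>9\qquad\text{for every local potential }\psi .
\]
By Section \ref{sec:formalism}, this implies both claims in (1).

\medskip\noindent
\emph{Part (2).} Let $f=3x_e+6y_e$, let $\sigma\in\{-1,1\}$, and let $\mu\in\G(\gamma^{\phi+\sigma f})$. We do not assume that $\mu$ is invariant. By \eqref{eq:xflip}, the conditional mean of $\sigma x_g$ given all other spins is at least $\tanh(2.98)>0.994$, for every $g$. So the non-negative function $1-\sigma\sum_g\kappa(g)x_g$ has mean at most $0.006$. Theorem \ref{thm:F}(1) and Markov's inequality give
\[
\mu(\sigma F<0.8)\le\frac{0.006}{0.199}<0.04 .
\]
By \eqref{eq:yflip}, the conditional mean of $\sigma y_e$ given all other spins is $\tanh(6-10\sigma F(x))$. Consequently,
\[
\sigma\int y_e\,d\mu\le-0.96\tanh2+0.04<-0.88,\qquad \sigma\int f\,d\mu\le3-6\cdot0.88<0 .
\]

\medskip\noindent
\emph{Part (3).} Suppose that $\mu_\pm\in\G(\gamma^{\phi\pm f})$ maximizes $J(\mu)\pm\int f\,d\mu$. Then $J(\mu_+)$ and $J(\mu_-)$ are finite, and
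\[
J(\mu_+)+\int f\,d\mu_+\ge J(\mu_-)+\int f\,d\mu_-,\qquad
J(\mu_-)-\int f\,d\mu_-\ge J(\mu_+)-\int f\,d\mu_+ .
\]
Adding these inequalities gives $\int f\,d\mu_+\ge\int f\,d\mu_-$, which contradicts (2).
\end{proof}

\end{document}
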